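\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmintro}{Theorem}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Arthur's formula as a Lefschetz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opdam and Solleveld expressed the Euler--Poincar\'e pairing of irreducible
tempered representations in terms of characters of an analytic R-group. We give
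a short algebraic derivation of their formula from the Knapp--Stein theorem, by
computing a Lefschetz number on a Koszul complex. It covers affine Hecke
algebras with arbitrary positive parameters and reductive groups over
non-archimedean local fields of any characteristic, and it uses no Schwartz algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\mc H$ be an affine Hecke algebra with positive parameters. An irreducible
tempered $\mc H$-module $\pi$ is a summand of a module $\pi(\xi)$ induced from a
unitary twist of a discrete series of a parabolic subalgebra. The Knapp--Stein
theorem \cite{DeOp2} says that $\End_{\mc H}(\pi(\xi))$ is a twisted group algebra
of a finite group $\mf R_\xi$, the analytic R-group. So $\pi$ is labelled by an
irreducible projective representation $\rho=\Hom_{\mc H}(\pi,\pi(\xi))$ of
$\mf R_\xi$. The same picture holds for the group $L$ of rational points of a
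connected reductive group over a non-archimedean local field $\mathbb F$
\cite{Sil,Art}.

In both settings one would like to read off from these labels the
Euler--Poincar\'e pairing
\[
EP(\pi,\pi')=\sum\nolimits_{i\ge0}(-1)^i\dim\Ext^i(\pi,\pi').
\]
When $\mathbb F$ has characteristic zero and $L$ has compact centre, $EP_L$ is the
elliptic pairing of characters \cite{ScSt,Bez}, which Arthur \cite{Art} evaluated
with the local trace formula. Reeder \cite{Ree} treated Iwahori-spherical
representations of split groups by other means. The general answer is due to
Opdam and Solleveld \cite{OpSo2}, who later refined it to a formula for each
Ext-group \cite{OpSo3}. Let $d(r)$ be the determinant of $1-r$ on the tangent space
at $\xi$ of the space of unitary induction data. We reprove the two main results of
\cite{OpSo2}:

\begin{thmintro}\label{thm:1} (See Theorem \ref{thm:Arthur}.)\\
Let $\pi,\pi'$ be irreducible summands of the $\mc H$-module $\pi(\xi)$, with labels
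$\rho,\rho'$. Then
\[
EP(\pi,\pi')=|\mf R_\xi|^{-1}\sum_{r\in\mf R_\xi}
d(r)\,\overline{\tr_\rho(r)}\,\tr_{\rho'}(r).
\]
\end{thmintro}

\begin{thmintro}\label{thm:2} (See Theorem \ref{thm:padic}.)\\
The same formula holds for $L$, with no condition on its centre or on the
characteristic of $\mathbb F$.
\end{thmintro}

The proofs in \cite{OpSo2,OpSo3} transfer the problem to the Schwartz algebra by a
comparison theorem for Ext-groups \cite{Mey,OpSo1}. They describe that algebra by
the Plancherel isomorphism \cite{DeOp1,Wal}, localize or complete it at $\xi$, pass
to the invariants of a reflection group, and apply a Morita equivalence with a
crossed product. None of these steps occurs below. Like those papers we take the
theory of the R-group as given. It rests on harmonic analysis, but the formula
cannot be stated without it. Beyond that, Theorem \ref{thm:1} needs only the
Bernstein presentation and the bound on the global dimension of $\mc H$. For
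Theorem \ref{thm:2} we also quote standard facts about Jacquet modules, listed in
Section \ref{sec:padic}.

The idea is to let the induction parameter vary formally. This deforms $\pi(\xi)$
to a module $\Pi$ which, by Frobenius reciprocity, has no higher extensions with
tempered modules. A Koszul complex resolves $\pi(\xi)$ by sums of copies of $\Pi$,
so the Lefschetz number of $r\in\mf R_\xi$ on $\Ext^*(\pi(\xi),\pi')$ is $d(r)$ times
a trace on $\Hom(\Pi,\pi')$. That trace matters only when $d(r)\neq0$, and then a
dimension count identifies it with $\tr_{\rho'}(r)$.

Several ingredients come from earlier work. Frobenius reciprocity leaves us with
the vanishing of higher extensions of a discrete series by a tempered module, first
obtained in \cite{Mey,OpSo1} from the comparison theorem. We prove this directly,
following the strategy of Chan \cite{Cha} for graded Hecke algebras. He combines the
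complex of Kato \cite{Kat} and Aubert \cite{Aub} with a duality theorem for
Ext-groups; we replace the duality by the bound on the global dimension.
Section \ref{sec:res} consists of standard facts, closely related to the theory of
the constant term \cite{Wal,DeOp1}. Koszul complexes produce the factor $d(r)$ in
\cite{OpSo1,OpSo2,OpSo3} too, but over crossed products, and the observation on
elements with $d(r)\ne0$ is also used in \cite{OpSo2}. What we add is the use of
$\Pi$ and the dimension count, which let the whole computation take place among
$\mc H$-modules, one element $r$ at a time.

\section{Preliminaries}

We fix notation, mostly that of \cite{OpSo2}, and state the results that we quote.

\subsection{Affine Hecke algebras}

Let $\mc R=(X,R_0,Y,R_0^\vee,F_0)$ be a based root datum, not necessarily
semisimple. Its Weyl group $W_0$ has length function $\ell$ and longest element
$w_0$. Put $\mf a=Y\otimes\R$ and $T=\Hom(X,\C^\times)$. Let $\mc H=\mc H(\mc R,q)$
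be the affine Hecke algebra for a positive parameter function $q$.

By the Bernstein presentation \cite[\S3]{Lus}, $\mc H$ is, as a vector space and in
either order, the tensor product of two subalgebras: the finite Hecke algebra with
basis $\{N_w:w\in W_0\}$, and $\mc A\cong\C[X]$ with basis $\{\theta_x:x\in X\}$.
The product $N_vN_w$ equals $N_{vw}$ if the lengths add, and otherwise it involves
only $N_y$ with $\ell(y)<\ell(v)+\ell(w)$. Moreover
\begin{equation}\label{eq:cross}
\theta_xN_w\in N_w\theta_{w^{-1}x}+\sum\nolimits_{\ell(v)<\ell(w)}N_v\,\mc A .
\end{equation}
Ext-groups are taken in the category of all modules. An explicit projective
resolution shows that
\begin{equation}\label{eq:gldim}
\Ext^i_{\mc H}=0\quad\text{for } i>\operatorname{rank}X,
\end{equation}
see \cite[Proposition 2.4]{OpSo1}. We shall often use that a central element acts on
$\Ext^*(U,V)$ in the same way through $U$ as through $V$. Hence these groups vanish if
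it kills one of the two modules and is invertible on the other. In particular they
vanish if $U$ and $V$ are finite dimensional and it has no common eigenvalue on them.

The \emph{exponents} of a finite dimensional module are the vectors
$\mu=\log|\lambda|\in\mf a$, where $\lambda\in T$ runs through its $\mc A$-weights.
Thus the eigenvalues of $\theta_x$ have absolute values $e^{\inp{x}{\mu}}$. The
module is \emph{tempered} if every exponent has the form
$\sum_{\alpha\in F_0}c_\alpha\alpha^\vee$ with all $c_\alpha\le0$. It is a
\emph{discrete series} if in addition it is irreducible, $\mc R$ is semisimple and
all $c_\alpha$ are negative.

\subsection{Parabolic induction}

Let $P\subset F_0$. It defines a subgroup $W_P\subset W_0$ with longest element $w_P$,
and a set $W^P$ of shortest representatives for $W_0/W_P$. We have
$\mf a=\mf a_P\oplus\mf a^P$ with $\mf a_P=\R P^\vee$ and $\mf a^P=P^\perp$. Put
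\[
\Lambda_P=X\cap(P^\vee)^\perp,\quad X_P=X/\Lambda_P,\quad
T_P=\Hom(X_P,\C^\times),\quad T^P=\exp(\mf a^P_\C).
\]
The algebra $\mc H$ is free of rank $|W^P|$, on either side, over its subalgebra
$\mc H^P=\bigoplus_{v\in W_P}N_v\mc A$. In turn $\mc H^P$ is free over its central
subalgebra $Z_P=\C[\Lambda_P]$. Let $\mc H_P$ be the affine Hecke algebra of the
semisimple root datum with lattice $X_P$ and simple roots $P$, with the parameters
inherited from $q$. Every $t\in T^P$ gives a surjective homomorphism
\[
p_t:\mc H^P\to\mc H_P,\qquad \theta_xN_v\mapsto t(x)\,\theta_{x+\Lambda_P}N_v .
\]
Its kernel is generated by the maximal ideal of $Z_P$ determined by $t$.

If $w\in W_0$ and $w(P)=Q\subset F_0$, then
$\theta_xN_v\mapsto\theta_{wx}N_{wvw^{-1}}$ defines isomorphisms
$\psi_w:\mc H^P\to\mc H^Q$ and $\psi_w:\mc H_P\to\mc H_Q$. For an $\mc H^P$-module $V$
we write ${}^wV=V\circ\psi_w^{-1}$ and
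\[
\Ind_PV=\mc H\otimes_{\mc H^P}V=\bigoplus\nolimits_{w\in W^P}N_w\otimes V .
\]

A unitary induction datum $\xi=(P,\delta,t)$ consists of a subset $P\subset F_0$, a
discrete series $(\delta,V_\delta)$ of $\mc H_P$ and a unitary character $t\in T^P$.
For $\nu\in\mf a^P_\C$ put
\[
\sigma_\nu=\delta\circ p_{t\exp\nu},\qquad \sigma=\sigma_0,\qquad
\pi(\xi)=\Ind_P\sigma .
\]
All the modules $\Ind_P\sigma_\nu$ act on the same space
$V_\xi=\C[W^P]\otimes V_\delta$, and they depend holomorphically on $\nu$.

\subsection{Analytic R-groups}

The isotropy group of $\xi$ is
\[
\mc W_\xi=\{w\in W_0: w(P)=P,\ {}^w\sigma\cong\sigma\}.
\]
In \cite{OpSo2} its elements are written as pairs $(w,k)$ with $k\in T_P\cap T^P$,
$w(kt)=t$ and $\delta\circ\psi_k^{-1}\circ\psi_w^{-1}\cong\delta$, where $\psi_k$ is
the twist of $\mc H_P$ by $k$. This is the same group. Indeed $k$ must be
$w^{-1}(t)t^{-1}$, this element lies in $T_P$ exactly when $Z_P$ acts by the same
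character on ${}^w\sigma$ and $\sigma$, and in that case
${}^w\sigma=\delta\circ\psi_k^{-1}\circ\psi_w^{-1}\circ p_t$.

The tangent space at $\xi$ of the space of unitary induction data is $i\mf a^P$, so
\[
d(r)=\det(1-r\mid\mf a^P)\ge0\qquad(r\in\mc W_\xi).
\]
The poles of the $c$-function determine a root system $R_\xi$ in $(\mf a^P)^*$, with a
positive subset $R_\xi^+$ \cite[\S4]{DeOp2}. The R-group $\mf R_\xi$ is the stabilizer
of $R_\xi^+$ in $\mc W_\xi$. We need only the following about these objects.

\begin{thm}\label{thm:KS}
\textup{\cite[4.19, 4.20, 4.33, 4.34]{Opd}, \cite[4.7, 5.5]{DeOp2}}
\begin{enumerate}[\textup{(}a\textup{)}]
\item The module $\pi(\xi)$ is unitary and tempered.
\item $\mc W_\xi=\mf R_\xi\ltimes W(R_\xi)$.
\item For $r\in\mf R_\xi$ the normalized intertwining operator
$A_r(\nu):\Ind_P\sigma_\nu\to\Ind_P\sigma_{r\nu}$ is holomorphic near $\nu=0$, and
$A_r:=A_r(0)$ is unitary.
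\item The map $r\mapsto A_r$ is a projective representation of $\mf R_\xi$, and the
$A_r$ form a basis of $\End_{\mc H}(\pi(\xi))$.
\end{enumerate}
\end{thm}

Let $\pi$ run through the classes of irreducible summands of $\pi(\xi)$ and put
$\rho_\pi=\Hom_{\mc H}(\pi,\pi(\xi))$. By (a), (c) and (d),
\begin{equation}\label{eq:decomp}
\pi(\xi)\cong\bigoplus\nolimits_\pi\pi\otimes\rho_\pi ,
\end{equation}
and the $\rho_\pi$ are inequivalent irreducible unitary projective representations of
$\mf R_\xi$ with one and the same cocycle. Their characters
$\tr_{\rho_\pi}(r)=\tr(A_r\mid\rho_\pi)$ are therefore orthonormal, by Schur's relations.

\section{Restriction of induced representations}\label{sec:res}

The first lemma is the Hecke algebra version of the geometric lemma and of second
adjointness. We include the proof for completeness.

\begin{lem}\label{lem:geom}
Let $P,Q\subset F_0$ and let $V$ be a finite dimensional $\mc H^P$-module. Then
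$\Ind_PV$ has a filtration by $\mc H^Q$-submodules, with successive quotients
$I(\Omega)$ indexed by the double cosets $\Omega\in W_Q\backslash W_0/W_P$, and:
\begin{enumerate}[\textup{(}a\textup{)}]
\item the exponents of $I(\Omega)$ are the $w\mu$, with $w\in W^P\cap\Omega$ and $\mu$
an exponent of $V$;
\item if $w\in\Omega$ and $w(P)=Q$, then $I(\Omega)\cong{}^wV$;
\item if $u=w_0w_P$ and $Q=u(P)$, then $\Ind_PV\cong\Hom_{\mc H^Q}(\mc H,{}^uV)$ as
$\mc H$-modules.
\end{enumerate}
\end{lem}

\begin{proof}
Number the double cosets $\Omega_1,\dots,\Omega_k$ so that their shortest elements
$y_1,\dots,y_k$ have non-decreasing length. Let $I_j$ be the sum of the spaces
$N_w\otimes V$ with $w\in\Omega_1\cup\dots\cup\Omega_j$. Then
$I_j=I_{j-1}+\sum_{v\in W_Q}N_vN_{y_j}\otimes V$, and $I_{j-1}$ contains $N_w\otimes V$
whenever $\ell(w)<\ell(y_j)$. So \eqref{eq:cross} gives
\begin{equation}\label{eq:cong}
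\theta_xN_{y_j}\otimes v\equiv N_{y_j}\otimes\theta_{y_j^{-1}x}v\pmod{I_{j-1}}
\qquad(v\in V).
\end{equation}
By induction $I_j$ is stable under $\mc H^Q=\sum_{v\in W_Q}N_v\mc A$. Put
$I(\Omega_j)=I_j/I_{j-1}$.

(a) As a vector space $I(\Omega)=\bigoplus_{w\in W^P\cap\Omega}N_w\otimes V$. By
\eqref{eq:cross}, $\theta_x$ acts on it by a block triangular matrix with diagonal
blocks $\theta_{w^{-1}x}$.

(b) Here $\Omega=wW_P$ has shortest element $w$. Combine \eqref{eq:cong} with
$N_{s_{w\alpha}}N_w=N_{ws_\alpha}=N_wN_{s_\alpha}$ for $\alpha\in P$.

(c) Since $u$ is the unique longest element of $W^P$, we have $\Omega_k=uW_P$. By (b)
the map $e:\sum_{w\in W^P}N_w\otimes v_w\mapsto v_u$ is $\mc H^Q$-linear from $\Ind_PV$
to ${}^uV$. Hence $f\mapsto(h\mapsto e(hf))$ is an $\mc H$-linear map between the two
modules in (c). They have equal dimension, so it suffices to prove injectivity.
Given $f=\sum N_w\otimes v_w\neq0$, choose $w$ of maximal length with $v_w\ne0$. Then
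$\ell(uw^{-1})=\ell(w_0)-\ell(ww_P)=\ell(u)-\ell(w)$, so $N_{uw^{-1}}N_w=N_u$. For any
other $w'$ with $v_{w'}\ne0$, the product $N_{uw^{-1}}N_{w'}$ involves only $N_y$ with
$\ell(y)\le\ell(u)$ and $y\ne u$, so with $y\notin uW_P$. Thus
$e(N_{uw^{-1}}f)=v_w\neq0$.
\end{proof}

Let $\xi=(P,\delta,t)$ be a unitary induction datum. For a finite dimensional
$\mc H$-module $V$, let $[V:\sigma]$ be the Jordan--H\"older multiplicity of $\sigma$ in
the restriction of $V$ to $\mc H^P$.

\begin{lem}\label{lem:mult}
$[\pi(\xi):\sigma]=|\mc W_\xi|$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:geom} with $Q=P$. The exponents of $\sigma$ have the form
$\mu=\sum_{\alpha\in P}c_\alpha\alpha^\vee$ with all $c_\alpha<0$. If $\sigma$ occurs in
$I(\Omega)$, then $w\mu\in\mf a_P$ for such a $\mu$ and some $w\in W^P\cap\Omega$. The
coroots $w\alpha^\vee$ with $\alpha\in P$ are positive, so no cancellation is possible in
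$w\mu$ and they all lie in $\mf a_P$. Thus $w$ permutes the positive coroots in
$\mf a_P$, which means that $w(P)=P$. Then $I(\Omega)\cong{}^w\sigma$ is irreducible.
Different $w$ with $w(P)=P$ lie in different double cosets, so the multiplicity is the
number of such $w$ with ${}^w\sigma\cong\sigma$.
\end{proof}

\section{Vanishing of higher extensions}

We first treat discrete series, and then the formal deformation of $\pi(\xi)$.

\begin{prop}\label{prop:ds}
Let $\delta$ be a discrete series of $\mc H$ and let $\tau$ be a finite dimensional
tempered $\mc H$-module. Then $\Ext^i_{\mc H}(\delta,\tau)=0$ for $i>0$.
\end{prop}

\begin{proof}
Put $n=|F_0|=\operatorname{rank}X$. We claim that
\begin{equation}\label{eq:acyclic}
\Ext^*_{\mc H}(\delta,\Ind_P\tau)=0\qquad\text{for }P\ne F_0 .
\end{equation}
By Lemma \ref{lem:geom}.c these groups equal $\Ext^*_{\mc H^Q}(\delta,{}^u\tau)$, where
$u=w_0w_P=w_Qw_0$. As $Q\neq F_0$, there is a nonzero dominant $x\in\Lambda_Q$. The element
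$\theta_x$ is central in $\mc H^Q$, and its eigenvalues on $\delta$ have absolute value
$<1$. On ${}^u\tau$ it acts as $\theta_{u^{-1}x}=\theta_{w_0x}$ acts on $\tau$. Since
$w_0x$ is antidominant, these eigenvalues have absolute value $\ge1$. This proves
\eqref{eq:acyclic}.

Now form Kato's complex
\[
C^0\to C^1\to\dots\to C^n=\tau\to0,\qquad C^j=\bigoplus\nolimits_{|P|=j}\Ind_P\tau .
\]
Its differential is the sum, with the usual simplicial signs, of the natural maps
$\mc H\otimes_{\mc H^P}\tau\to\mc H\otimes_{\mc H^{P'}}\tau$ for $P\subset P'$. To see
that it is exact in positive degrees, filter each
$\Ind_P\tau=\bigoplus_{w\in W^P}N_w\otimes\tau$ by $\ell(w)$. On the associated graded
spaces the natural map is the identity of $N_w\otimes\tau$ if $w\in W^{P'}$, and it is
zero otherwise. Moreover $w\in W^P$ if and only if $P$ is contained in
$F(w)=\{\alpha\in F_0:w\alpha>0\}$. So the graded complex is the direct sum, over
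$w\in W_0$, of $\tau$ tensored with the augmented cochain complex of the simplex with
vertex set $F(w)$. Such a summand is exact unless $F(w)$ is empty, and in that case it
is concentrated in degree $0$.

Let $D$ be the kernel of the differential on $C^0$. By \eqref{eq:acyclic} and dimension
shifting, $\Ext^i_{\mc H}(\delta,\tau)\cong\Ext^{i+n}_{\mc H}(\delta,D)$. For $i>0$ this
is zero by \eqref{eq:gldim}.
\end{proof}

Let $\xi=(P,\delta,t)$ be a unitary induction datum. Let $\mc O$ be the ring of formal
power series in $\nu\in\mf a^P_\C$, and $E\subset\mc O$ the space of linear forms.
Taking Taylor series of $\sigma_\nu$ and $\Ind_P\sigma_\nu$ at $\nu=0$, we obtain an
$\mc H^P$-module and an $\mc H$-module
\[
\Sigma=V_\delta\otimes\mc O,\qquad \Pi=\Ind_P\Sigma=V_\xi\otimes\mc O .
\]
Both actions are $\mc O$-linear, and $\Pi/E\Pi=\pi(\xi)$.

\begin{prop}\label{prop:family}
For every finite dimensional tempered $\mc H$-module $V$,
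\[
\dim\Hom_{\mc H}(\Pi,V)=[V:\sigma]\qquad\text{and}\qquad
\Ext^i_{\mc H}(\Pi,V)=0\quad(i>0).
\]
\end{prop}

\begin{proof}
Frobenius reciprocity gives $\Ext^i_{\mc H}(\Pi,V)=\Ext^i_{\mc H^P}(\Sigma,V)$. Let $S$
be an irreducible $\mc H^P$-subquotient of $V$. By the long exact sequence it suffices to
show that $\Ext^i_{\mc H^P}(\Sigma,S)$ is $\C$ if $i=0$ and $S\cong\sigma$, and is zero
otherwise.

Let $\mf n\subset Z_P$ be the maximal ideal determined by $t$. For $x\in\Lambda_P$ the
element $\theta_x$ acts on $\Sigma$ as multiplication by $t(x)e^{\inp{x}{\nu}}\in\mc O$.
Since $\Lambda_P$ restricts isomorphically to a lattice of full rank in $(\mf a^P)^*$,
this identifies $\mc O$ with the $\mf n$-adic completion of $Z_P$. Hence $\Sigma$ is flat
over $Z_P$, we have $\Sigma/\mf n\Sigma=\sigma$, and the elements of $Z_P\setminus\mf n$
act invertibly on $\Sigma$.

The algebra $Z_P$ acts on $S$ by a character. If $\mf nS\ne0$, then some element of
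$Z_P\setminus\mf n$ kills $S$, and all the Ext-groups vanish. Otherwise
$S=\tau\circ p_t$ for an irreducible $\mc H_P$-module $\tau$. As $t$ is unitary, the
exponents of $\tau$ are exponents of $V$ that lie in $\mf a_P$, so $\tau$ is tempered.
Take a free $\mc H^P$-resolution of $\Sigma$. Its terms and $\Sigma$ are flat over $Z_P$,
so it stays exact modulo $\mf n$, where it becomes a free resolution of $\delta$ over
$\mc H^P/\mf n\mc H^P\cong\mc H_P$. Therefore
\[
\Ext^i_{\mc H^P}(\Sigma,S)\cong\Ext^i_{\mc H_P}(\delta,\tau).
\]
Now apply Schur's lemma, and Proposition \ref{prop:ds} for $\mc H_P$.
\end{proof}

\section{The Arthur formula}

\begin{thm}\label{thm:Arthur}
Let $\xi$ be a unitary induction datum and let $\pi,\pi'$ be irreducible summands of
$\pi(\xi)$. Put $\rho=\rho_\pi$ and $\rho'=\rho_{\pi'}$. Then
\[
EP_{\mc H}(\pi,\pi')=|\mf R_\xi|^{-1}\sum_{r\in\mf R_\xi}
d(r)\,\overline{\tr_\rho(r)}\,\tr_{\rho'}(r).
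\]
\end{thm}

\begin{proof}
Consider the Koszul resolution of $\mc H$-modules
\[
\dots\to\Pi\otimes{\textstyle\bigwedge^2}E\to\Pi\otimes E\to\Pi\to\pi(\xi)\to0 .
\]
By Proposition \ref{prop:family} its terms $\Pi\otimes\bigwedge^jE$ are acyclic for
$\Hom_{\mc H}(-,\pi')$, and $\Phi=\Hom_{\mc H}(\Pi,\pi')$ has finite dimension. So
$\Ext^*_{\mc H}(\pi(\xi),\pi')$ is the cohomology of a finite dimensional complex with
terms $\Phi\otimes(\bigwedge^jE)^*$.

Fix $r\in\mf R_\xi$. It acts on $\mc O$ by $(r\phi)(\nu)=\phi(r^{-1}\nu)$. By Theorem
\ref{thm:KS}.c the formula
\[
(\tilde A_rf)(\nu)=A_r(r^{-1}\nu)\,f(r^{-1}\nu)\qquad(f\in V_\xi\otimes\mc O)
\]
defines an $\mc H$-linear endomorphism of $\Pi$. It satisfies
$\tilde A_r(\phi f)=(r\phi)\tilde A_rf$ for $\phi\in\mc O$, and it induces $A_r$ on
$\pi(\xi)$. Hence the maps $\tilde A_r\otimes\bigwedge^jr$ form an endomorphism of the
resolution that lifts $A_r$, and they compute the action of $A_r$ on
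$\Ext^*_{\mc H}(\pi(\xi),\pi')$. The alternating sum of traces is the same on a finite
dimensional complex and on its cohomology, and
$\sum_j(-1)^j\tr(r\mid\bigwedge^jE)=\det(1-r\mid E)=d(r)$. Thus
\begin{equation}\label{eq:Lef}
\sum\nolimits_i(-1)^i\tr\big(A_r\mid\Ext^i_{\mc H}(\pi(\xi),\pi')\big)
=d(r)\,\tr(\tilde A_r\mid\Phi).
\end{equation}

We claim that the right hand side equals $d(r)\tr_{\rho'}(r)$. We may assume that
$d(r)\neq0$. Since $r$ fixes the sum of the roots in $R_\xi^+$, the root system $R_\xi$
must then be empty, and $\mc W_\xi=\mf R_\xi$ by Theorem \ref{thm:KS}.b. Composition
with $\Pi\to\pi(\xi)$ gives injections
\[
\Hom_{\mc H}(\pi(\xi),V)\to\Hom_{\mc H}(\Pi,V),
\]
which are natural in $V$ and intertwine $A_r$ with $\tilde A_r$. For $V=\pi(\xi)$ the
source has dimension $|\mf R_\xi|$ by Theorem \ref{thm:KS}.d, and the target has dimension
$|\mc W_\xi|$ by Proposition \ref{prop:family} and Lemma \ref{lem:mult}. So the map is
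bijective for $V=\pi(\xi)$, hence also for its summand $\pi'$. By \eqref{eq:decomp} this
identifies $\Phi$ with the dual of $\rho'$, and $\tilde A_r$ with the transpose of $A_r$.
The claim follows.

In the same way \eqref{eq:decomp} gives
$\Ext^i_{\mc H}(\pi(\xi),\pi')=\bigoplus_{\pi''}\rho_{\pi''}^*\otimes
\Ext^i_{\mc H}(\pi'',\pi')$, with $A_r$ acting by transposition on the first factors. So
\eqref{eq:Lef} says that
\[
\sum\nolimits_{\pi''}EP_{\mc H}(\pi'',\pi')\,\tr_{\rho_{\pi''}}(r)=d(r)\,\tr_{\rho'}(r)
\qquad\text{for all }r\in\mf R_\xi .
\]
Take the inner product of both sides with $\tr_\rho$.
\end{proof}

\begin{rem}
The remaining values of $EP_{\mc H}$ on irreducible tempered modules are zero. Indeed,
suppose that $\pi'$ is irreducible and tempered but does not occur in $\pi(\xi)$. Then
$\Phi$ is a finite dimensional module over the local ring $\mc O$, with socle
$\Hom_{\mc H}(\pi(\xi),\pi')=0$. So $\Phi=0$ and $\Ext^*_{\mc H}(\pi(\xi),\pi')=0$.
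\end{rem}

\section{Reductive \texorpdfstring{$p$}{p}-adic groups}\label{sec:padic}

Let $L$ be the group of rational points of a connected reductive group over a
non-archimedean local field $\mathbb F$ with uniformizer $\varpi$. All representations
are smooth. For a parabolic subgroup $Q$ with Levi factor $M_Q$ and opposite $\bar Q$, we
write $I_Q$ for normalized induction and $J_Q$ for the normalized Jacquet functor.

For a Levi subgroup $M$ put $\mf a_M=\Hom(X^*(M),\R)$, and let $H_M:M\to\mf a_M$ be the
Harish-Chandra homomorphism. The corank of $M$, or of a parabolic subgroup with Levi factor
$M$, is $\dim\mf a_M-\dim\mf a_L$. Let $\Lambda_M$ be the group of values at $\varpi$ of the
cocharacters of the maximal split central torus of $M$. It is cocompact in the centre of
$M$, and $H_M$ maps it isomorphically onto a lattice in $\mf a_M$. If $\chi$ is a character
of a central subgroup of $M$, then $\Rep_\chi(M)$ denotes the category of representations on
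which that subgroup acts by $\chi$. Its Ext-groups are written $\Ext_{M,\chi}$.

An induction datum is now a pair $\xi=(P,\sigma)$, where $P$ has Levi factor $M$ and $\sigma$
is an irreducible unitary representation of $M$, square integrable modulo the centre. Put
\[
\pi(\xi)=I_P\sigma,\qquad \sigma_\nu=e^{\inp{\nu}{H_M}}\otimes\sigma\quad
(\nu\in\mf a^*_{M,\C}),\qquad d(r)=\det(1-r\mid\mf a_M),
\]
and let $\mc W_\xi$ be the stabilizer of the class of $\sigma$ in $N_L(M)/M$. Restriction of
functions to a special maximal compact subgroup realizes all $I_P\sigma_\nu$ on one space
$V_\xi$. Theorem \ref{thm:KS} holds here, with $\mf a_M^*$ in place of $\mf a^P$; this is the
theory of the R-group \cite{Sil}, \cite[\S2]{Art}, \cite{Wal}, as used for all $\mathbb F$ in
\cite{OpSo2,OpSo3}. Holomorphy is meant on the finite dimensional spaces of invariants of
small compact open subgroups. We also use the following standard facts.

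\begin{enumerate}[(i)]
\item The functors $I_Q$ and $J_Q$ are exact and preserve finite length. The left adjoint of
$I_Q$ is $J_Q$ and its right adjoint is $J_{\bar Q}$ \cite[Chapter VI]{Ren}. So both
adjunctions extend to Ext-groups, also when a character of $\Lambda_L$ is fixed.

\item Let $Q\ne L$, and let $a\in\Lambda_{M_Q}$ strictly contract the unipotent radical of
$Q$. If $V$ is irreducible and tempered, then the eigenvalues of $a$ on $J_QV$ have absolute
value $\le1$. They have absolute value $<1$ if $V$ is moreover square integrable modulo the
centre. This is part of Casselman's criteria \cite[III.1, III.2]{Wal}.

\item If $V$ is tempered of finite length, then the composition factors of $J_{\bar P}V$ with
unitary central character are tempered. For $V=\pi(\xi)$ they are, with multiplicities, the
${}^w\sigma$ with $w\in N_L(M)/M$. This follows from Casselman's criteria and the geometric
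lemma \cite[III.3]{Wal}.

\item Let $V$ be irreducible, with cuspidal support on a Levi subgroup of corank $m$. Then
there is an exact sequence $0\to V\to C^1\to\dots\to C^m$, where $C^j$ is the sum of the
$I_QJ_QV$ over the standard parabolic subgroups $Q$ of corank $j$ \cite[Theorem 3.6]{Aub}.

\item For a character $\chi$ of $\Lambda_L$, every irreducible object of $\Rep_\chi(L)$ has
finite projective dimension \cite[II.3]{ScSt}.
\end{enumerate}

The counterpart of Proposition \ref{prop:ds} is:

\begin{prop}\label{prop:dspadic}
Let $\chi$ be a unitary character of $\Lambda_L$. Let $\delta,\tau\in\Rep_\chi(L)$ be
irreducible, with $\delta$ square integrable modulo the centre and $\tau$ tempered. Then
$\Ext^i_{L,\chi}(\delta,\tau)=0$ for $i>0$.
\end{prop}

\begin{proof}
Let $m$ be the corank of the cuspidal support of $\tau$. Let $\mc C$ be the class of finite
length objects of $\Rep_\chi(L)$ whose composition factors all have cuspidal support of corank
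$m$. Apply (iv) to the contragredient of $\tau$ and dualize. This gives an exact sequence in
$\mc C$,
\[
0\to D\to C_m\to\dots\to C_1\to\tau\to0 ,
\]
in which $C_j$ is a sum of representations $I_QJ_{\bar Q}\tau$ with $Q\ne L$. By (i),
\[
\Ext^*_{L,\chi}(\delta,I_QJ_{\bar Q}\tau)=\Ext^*_{M_Q,\chi}(J_Q\delta,J_{\bar Q}\tau).
\]
These groups vanish: an element $a$ as in (ii) has eigenvalues of absolute value $<1$ on
$J_Q\delta$ and of absolute value $\ge1$ on $J_{\bar Q}\tau$. Hence
$\Ext^i_{L,\chi}(\delta,\tau)\cong\Ext^{i+m}_{L,\chi}(\delta,D)$.

It remains to show that $\Ext^k_{L,\chi}(\delta,-)$ vanishes on $\mc C$ for $k>m$. This bound
is known \cite[III.3]{ScSt}, and it follows quickly from (v). Take $k$ maximal such that
$\Ext^k_{L,\chi}(\delta,V)\ne0$ for some $V\in\mc C$, which we may assume irreducible. Then $V$
is a quotient of some $I_Q\omega\in\mc C$, with $\omega$ irreducible cuspidal and $Q$ of corank
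$m$. By the maximality of $k$,
\[
0\neq\Ext^k_{L,\chi}(\delta,I_Q\omega)=\Ext^k_{M_Q,\chi}(J_Q\delta,\omega).
\]
Let $M_Q^0\subset M_Q$ be the subgroup generated by all compact subgroups. The restriction of
$\omega$ to $M_Q^0$ has compactly supported matrix coefficients, so it is injective
\cite[Chapters IV, VI]{Ren}. By the Hochschild--Serre spectral sequence, the group above is
therefore $H^k\big(M_Q/\Lambda_LM_Q^0,\ \Hom_{M_Q^0}(J_Q\delta,\omega)\big)$. As
$M_Q/\Lambda_LM_Q^0$ is a finitely generated abelian group of rank $m$, we get $k\le m$.
\end{proof}

\begin{thm}\label{thm:padic}
Let $\pi,\pi'$ be irreducible summands of $\pi(\xi)=I_P\sigma$. Put
$\rho=\Hom_L(\pi,\pi(\xi))$ and $\rho'=\Hom_L(\pi',\pi(\xi))$. Then, in the category of all
smooth $L$-representations,
\[
EP_L(\pi,\pi')=|\mf R_\xi|^{-1}\sum_{r\in\mf R_\xi}
d(r)\,\overline{\tr_\rho(r)}\,\tr_{\rho'}(r).
\]
\end{thm}

\begin{proof}
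Let $\mc O$ be the ring of formal power series in $\nu\in\mf a^*_{M,\C}$. As before, the Taylor
series of $\sigma_\nu$ defines a smooth $M$-representation $\Sigma=V_\sigma\otimes\mc O$, and
$\Pi=I_P\Sigma=V_\xi\otimes\mc O$. Let $[V:\sigma]$ be the multiplicity of $\sigma$ in
$J_{\bar P}V$. The proof of Theorem \ref{thm:Arthur} used only Theorem \ref{thm:KS}, Lemma
\ref{lem:mult} and Proposition \ref{prop:family}. Lemma \ref{lem:mult} holds by (iii), so we
need only prove Proposition \ref{prop:family} for a tempered $L$-representation $V$ of finite
length.

By (i), $\Ext^i_L(\Pi,V)=\Ext^i_M(\Sigma,J_{\bar P}V)$. Let $\chi$ be the character by which
$\Lambda_M$ acts on $\sigma$, and $\mf n$ the corresponding maximal ideal of $Z=\C[\Lambda_M]$.
The action of $Z$ on $\Sigma$ again identifies $\mc O$ with the $\mf n$-adic completion of $Z$.
Let $S$ be a composition factor of $J_{\bar P}V$. If $\mf nS\ne0$, then $\Ext^*_M(\Sigma,S)=0$
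as before. Otherwise $S\in\Rep_\chi(M)$, and $S$ is tempered by (iii).

Resolve $\Sigma$ by direct sums of the projective representations $C_c^\infty(M/K)$, with $K$
compact open. These are free over $Z$, because $\Lambda_M$ acts freely on $M/K$. Since $\Sigma$
is flat over $Z$, reduction modulo $\mf n$ yields a projective resolution of $\sigma$ in
$\Rep_\chi(M)$. Thus $\Ext^i_M(\Sigma,S)\cong\Ext^i_{M,\chi}(\sigma,S)$ for $S\in\Rep_\chi(M)$.
By Schur's lemma and Proposition \ref{prop:dspadic} for $M$, this is $\C$ if $i=0$ and
$S\cong\sigma$, and it is zero otherwise. The long exact sequence completes the proof.
\end{proof}

\begin{thebibliography}{OpSo3}

\bibitem[Art]{Art} J. Arthur, \emph{On elliptic tempered characters},
Acta Math. \textbf{171} (1993), 73--138.

\bibitem[Aub]{Aub} A.-M. Aubert, \emph{Dualit\'e dans le groupe de Grothendieck de la
cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique},
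Trans. Amer. Math. Soc. \textbf{347} (1995), 2179--2189; erratum, \textbf{348} (1996),
4687--4690.

\bibitem[Bez]{Bez} R. Bezrukavnikov, \emph{Homological properties of representations of
$p$-adic groups related to geometry of the group at infinity}, Ph.D. thesis,
arXiv:math/0406223.

\bibitem[Cha]{Cha} K.Y. Chan, \emph{Duality for Ext-groups and extensions of discrete series
for graded Hecke algebras}, Adv. Math. \textbf{294} (2016), 410--453.

\bibitem[DeOp1]{DeOp1} P. Delorme, E. Opdam, \emph{The Schwartz algebra of an affine Hecke
algebra}, J. reine angew. Math. \textbf{625} (2008), 59--114.

\bibitem[DeOp2]{DeOp2} P. Delorme, E. Opdam, \emph{Analytic R-groups of affine Hecke
algebras}, J. reine angew. Math. \textbf{658} (2011), 133--172.

\bibitem[Kat]{Kat} S.-I. Kato, \emph{Duality for representations of a Hecke algebra},
Proc. Amer. Math. Soc. \textbf{119} (1993), 941--946.

\bibitem[Lus]{Lus} G. Lusztig, \emph{Affine Hecke algebras and their graded version},
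J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[Mey]{Mey} R. Meyer, \emph{Homological algebra for Schwartz algebras of reductive
$p$-adic groups}, in: Noncommutative geometry and number theory, Aspects Math. E37, Vieweg,
2006, 263--300.

\bibitem[Opd]{Opd} E. Opdam, \emph{On the spectral decomposition of affine Hecke algebras},
J. Inst. Math. Jussieu \textbf{3} (2004), 531--648.

\bibitem[OpSo1]{OpSo1} E. Opdam, M. Solleveld, \emph{Homological algebra for affine Hecke
algebras}, Adv. Math. \textbf{220} (2009), 1549--1601.

\bibitem[OpSo2]{OpSo2} E. Opdam, M. Solleveld, \emph{A formula of Arthur and affine Hecke
algebras}, arXiv:1011.0679 (2010).

\bibitem[OpSo3]{OpSo3} E. Opdam, M. Solleveld, \emph{Extensions of tempered representations},
Geom. Funct. Anal. \textbf{23} (2013), 664--714.

\bibitem[Ree]{Ree} M. Reeder, \emph{Euler--Poincar\'e pairings and elliptic representations of
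Weyl groups and $p$-adic groups}, Compositio Math. \textbf{129} (2001), 149--181.

\bibitem[Ren]{Ren} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques},
Cours Sp\'ecialis\'es \textbf{17}, Soc. Math. France, 2010.

\bibitem[ScSt]{ScSt} P. Schneider, U. Stuhler, \emph{Representation theory and sheaves on the
Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997), 97--191.

\bibitem[Sil]{Sil} A.J. Silberger, \emph{The Knapp--Stein dimension theorem for $p$-adic
groups}, Proc. Amer. Math. Soc. \textbf{68} (1978), 243--246; correction, \textbf{76} (1979),
169--170.

\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes
$p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\end{thebibliography}

\end{document}
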